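\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\tqed}{\quad $\square$\medskip}

\begin{document}

\title{On the Tuite--Van Theorem for Exceptional Vertex Operator (Super) Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tuite and Van showed that the characters of an exceptional vertex operator algebra or superalgebra satisfy a modular linear differential equation. Under two conditions on that equation, they deduced that the central charge and lowest weights are rational, that the graded dimensions are rational functions of the central charge and that the lowest weight primaries generate the algebra. We give a short self-contained proof of these results, for algebras and superalgebras at once. Rationality follows by counting a transcendence degree, without logarithmic solutions or asymptotic analysis. The differential equation is obtained from the Jacobi identity, without the change of coordinates theorem or elliptic functions.
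\end{abstract}

\section{Introduction}
A Vertex Operator Algebra (VOA) with a large automorphism group has few invariant vectors of low weight. Matsuo \cite{Mat} exploited this by means of quadratic Casimir vectors, which for the Moonshine module and similar examples must be Virasoro descendants of the vacuum. Tuite \cite{T} took this property of the Casimir vectors as a hypothesis and found differential equations for the partition function. The general theory of such \emph{Exceptional} VOAs and Vertex Operator Superalgebras (VOSAs) is due to Tuite and Van \cite{TV}.

Their main result, Propositions 4.2--4.4 and 7.3--7.5 of \cite{TV}, has three parts. For lowest primary weight $l$, every character satisfies a Modular Linear Differential Equation (MLDE) of order at most $\lfloor l\rfloor+1$ which depends rationally on the central charge $c$. If this order is attained, then the characters converge and transform into solutions under the modular group, and $c$ and all lowest weights are rational. If a condition on the indicial roots also holds, then the MLDE determines the partition function and the primaries of weight $l$ generate the algebra.

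The proof in \cite{TV} draws on three substantial earlier results. The first is Zhu's theorem that the square bracket vertex operators define an isomorphic VOA \cite{Z}. The second is the reduction of genus one 2-point functions in terms of Weierstrass functions \cite{Z} and twisted Weierstrass functions \cite{MTZ}. The third is the rationality argument of Anderson and Moore \cite{AM} (see also \cite{DLM}) in the logarithmic form due to Miyamoto \cite{Miy}. This argument, which is sketched in \cite{TV}, describes all solutions of the MLDE by Frobenius--Fuchs theory and compares their asymptotics along rays.

In this paper we prove the whole result, stated as Theorem~\ref{thm:main}, without assuming any of the three. The main simplification concerns rationality. As in \cite{AM}, an irrational exponent produces two solutions of MLDEs with ratio $q^{\alpha}$ for some $\alpha\neq 0$. We observe that the modular transforms of such a ratio lie in one finitely generated field, whereas $q^\alpha$ has infinitely many algebraically independent modular transforms. Thus all we need to know about the other solutions is that they form a finite dimensional space. This is in the spirit of Mahler's theorem that $q^\alpha$ is transcendental over the differential field of the modular function \cite{Mah}, which we do not use.

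On the algebraic side, we replace the isomorphism theorem by a single commutator and the triangularity of Zhu's operator $L[0]$. We then need only one identity between 1-point functions, which we prove for both parities by one residue calculation. The identity, and the idea of combining the Jacobi identity with cyclicity of the trace, belong to \cite{Z,MTZ}; a purely formal treatment for VOAs was given by Milas \cite{Mil}. The properties of the Casimir vectors and the choice of relation among their traces follow \cite{Mat,T,TV}, and are proved here. The separate genus zero results and the tables of \cite{TV} are not considered.

\section{Vertex Operator (Super) Algebras and Eisenstein Series}
We use the standard notation of \cite{FHL,Kac}. Let $V=\bigoplus_{n\in\Lambda}V_n$ be a VOSA of central charge $c$, where $V_n$ has parity $2n \bmod 2$. Here $\Lambda=\Z_{\ge0}$ if $V$ is a VOA and $\Lambda=\half\Z_{\ge 0}$ otherwise. By an \emph{ordinary module} of lowest weight $h$ we mean a module $N=\bigoplus_{n\in\Lambda}N_{h+n}$ with finite dimensional $L(0)$--eigenspaces $N_{h+n}$ and $N_h\neq0$. We do not require $N$ to be simple.

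Write $Y(u,x)=\sum_n u(n)x^{-n-1}$. For $u\in V_a$ and $m\in a+\Z$, the mode $o_m(u)=u(m+a-1)$ lowers weights by $m$. We extend $o_m$ linearly and put $o=o_0$.

We need the Jacobi identity in two forms. If $u\in V_a$ is primary or $u=\omega$, then
\begin{equation}\label{eq:comm}
[L(n),Y(u,x)]=\left(x^{n+1}\partial_x+a(n+1)x^n\right)Y(u,x)+\delta_{u,\omega}\frac{c}{12}(n^3-n)x^{n-2}.
\end{equation}
Next, let $u\in V_a$ be arbitrary and let $v$ have the same parity. Suppose that $f\in w^a\C[w^{\pm1},(w-1)^{-1}]$ has expansions $\sum_m f^\infty_mw^m$ at $w=\infty$ and $\sum_m f^0_mw^m$ at $w=0$. Then on any module
\begin{multline}\label{eq:Jac}
o\left(\Res_x f(1+x)(1+x)^{a-1}Y(u,x)v\right)\\
=\sum_{m\in a+\Z}\left(f_m^\infty\, o_m(u)o_{-m}(v)-(-1)^{2a}f_m^0\,o_{-m}(v)o_m(u)\right).
\end{multline}
Indeed, for $f=w^{r-a+1}(w-1)^s$ with $r,s\in\Z$ this is a component of the Jacobi identity (the Borcherds identity), and such $f$ span.

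Let $q^x=e^{2\pi ix\tau}$ for $\tau$ in the upper half plane $\HH$, and let $\theta=q\partial_q$. For $\kappa\in\{0,\half\}$ and even $n\ge2$ define the Eisenstein series
\[
E_n^\kappa=-\frac{B_n(\kappa)}{n!}+\frac{2}{(n-1)!}\sum_{0<m\in\kappa+\Z}\frac{m^{n-1}q^m}{1-q^m},
\]
where $B_n(\kappa)$ is the Bernoulli polynomial, and put $E_n^\kappa=0$ for odd $n$. Their formal generating series is
\begin{equation}\label{eq:P}
\begin{split}
P(z)&=\frac{e^{\kappa z}}{e^z-1}-\sum_{0<m\in\kappa+\Z}\frac{q^m}{1-q^m}\left(e^{mz}-e^{-mz}\right)\\
&=\frac1z+\kappa-\half-\sum_{n\ge2}E^\kappa_nz^{n-1}.
\end{split}
\end{equation}
We use the following classical facts about $E_n=E_n^0$ (e.g.\ \cite{Za}). For $n\ge4$, $E_n\in\Q[E_4,E_6]$ is a modular form of weight $n$ on $\SL(2,\Z)$. The Serre derivative $\theta+rE_2$ maps the weight $r$ part of $\Q[E_4,E_6]$ to the weight $r+2$ part. It also intertwines the actions $|_r$ and $|_{r+2}$ of $\SL(2,\Z)$ on holomorphic functions on $\HH$. Finally, for all even $n\ge2$,
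\[
E_n^{1/2}(\tau)=2^{1-n}E_n(\tau/2)-E_n(\tau)
\]
is a modular form of weight $n$ on the group $\Gamma\subset\SL(2,\Z)$ of matrices with even upper right entry.

As usual, we define $D^0=1$ and $D^{j+1}=(\theta+2jE_2)D^j$.

\section{Genus One Traces}\label{sec:traces}
In this section $V$ is any VOA or VOSA as above.

\subsection{Square Bracket Modes}
Following Zhu \cite{Z}, let
\[
Y[u,z]=Y\left(e^{zL(0)}u,e^z-1\right)=\sum_{n\in\Z} u[n]z^{-n-1}.
\]
For homogeneous $u$, the mode $u[n]$ is $u(n)$ plus a combination of the $u(j)$ with $j>n$. Put $\xi(x)=(1+x)\log(1+x)$ and
\[
L[0]=\Res_x\xi(x)Y(\omega,x)=L(0)+\tfrac12L(1)-\tfrac16L(2)+\cdots.
\]
Since $L[0]-L(0)$ lowers weights, $L[0]-n$ is invertible on $\bigoplus_{r<n}V_r$. Hence each $v\in V_n$ determines a unique vector
\[
\widetilde v\in v+\bigoplus_{r<n}V_r\quad\mbox{with}\quad L[0]\widetilde v=n\widetilde v.
\]
The map $v\mapsto\widetilde v$ is linear and preserves parity. It fixes $\vac$ and all primary vectors, and $\omt=\omega-\frac{c}{24}\vac$.

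\begin{lemma}\label{lem:lift}
If $u\in V_a$ is primary or $u=\omega$, then $\widetilde{u(n)v}=\widetilde u[n]\widetilde v$ for all $v\in V$.
\end{lemma}
\pf By \eqref{eq:comm},
\[
[L[0],Y(u,x)]=(\xi\partial_x+a\xi')Y(u,x)+\delta_{u,\omega}\frac{c}{12}\xi'''.
\]
Put $x=e^z-1$, so that $\xi\partial_x=z\partial_z$, $\xi'=1+z$ and $\xi'''=-e^{-2z}$. Multiplying by $e^{az}$ gives
$[L[0],Y[\widetilde u,z]]=(z\partial_z+a)Y[\widetilde u,z]$.
Thus for $v\in V_r$, $L[0]$ acts on $\widetilde u[n]\widetilde v$ as $r+a-n-1$. This vector also equals $u(n)v\in V_{r+a-n-1}$ up to terms of lower weight, so uniqueness applies. \tqed

\subsection{A Trace Identity}
Let $N$ be an ordinary module of lowest weight $h$, and let $\sigma$ act on $N_{h+n}$ as $(-1)^{2n}$. Define the formal series
\[
Z_N(v)=\Tr_N\left(\sigma\,o(v)q^{L(0)-c/24}\right),\qquad Z_N[v]=Z_N(\widetilde v).
\]
The character of $N$ is
\[
Z_N=Z_N(\vac)=q^{h-c/24}\sum_{n\in\Lambda}(-1)^{2n}\dim N_{h+n}\,q^n.
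\]

\begin{proposition}[\cite{Z,MTZ}]\label{prop:trace}
Let $u,v\in V$ have parity $2\kappa$. For $k\ge1$,
\begin{multline}\label{eq:trace}
Z_N(u[-k]v)+(-1)^k\sum_{n\ge k}\binom{n-1}{k-1}E_n^\kappa\,Z_N(u[n-k]v)\\
=\delta_{k,1}\delta_{\kappa,0}\Tr_N\left(\sigma\,o(u)o(v)q^{L(0)-c/24}\right).
\end{multline}
If $\kappa=0$ then also $Z_N(u[0]v)=0$.
\end{proposition}
\pf For a Laurent series $\varphi(z)$ and $m\in\kappa+\Z$ put
\[
R(\varphi)=Z_N\left(\Res_z\varphi(z)Y[u,z]v\right),\quad
t_m=\Tr_N\left(\sigma\,o_m(u)o_{-m}(v)q^{L(0)-c/24}\right).
\]
By cyclicity of the trace, exchanging the two modes multiplies $t_m$ by $(-1)^{2\kappa}q^m$. So the trace of \eqref{eq:Jac}, with $x=e^z-1$, reads
\[
R\left(f(e^z)\right)=\sum_m\left(f_m^\infty-q^mf_m^0\right)t_m,
\]
where finitely many terms contribute to each power of $q$. Taking $f=w^m$ gives $R(e^{mz})=(1-q^m)t_m$. In particular $R(1)=0$ for $\kappa=0$, which is the last assertion.

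The function $w^\kappa/(w-1)$ expands as $\sum_{m<0}w^m$ at $\infty$ and as $-\sum_{m\ge0}w^m$ at $0$. Taking for $f$ its image under $(w\partial_w)^j$, we find
\begin{align*}
R\left(\partial_z^j\frac{e^{\kappa z}}{e^z-1}\right)
&=\delta_{j,0}\delta_{\kappa,0}\,t_0+\sum_{m>0}\left(m^jq^mt_m+(-m)^jt_{-m}\right)\\
&=\delta_{j,0}\delta_{\kappa,0}\,t_0+\sum_{m>0}\frac{q^m}{1-q^m}R\left(\partial_z^j(e^{mz}-e^{-mz})\right).
\end{align*}
That is, $R(\partial_z^jP)=\delta_{j,0}\delta_{\kappa,0}\,t_0$. For $j=k-1$ this is \eqref{eq:trace}, by \eqref{eq:P}. The constant $\kappa-\half$ does not contribute, since either it or $R(1)$ vanishes. \tqed

The subVOA $V_\omega$ generated by $\omega$ is spanned by the \emph{monomials}
\[
L(-n_1)\cdots L(-n_t)\vac,\qquad n_1\ge\cdots\ge n_t\ge2.
\]

\begin{corollary}\label{cor:Vir}
For each monomial $v$ of weight $n$ there are $f_j\in\Q[c][E_4,E_6]$ of weight $n-2j$, independent of $V$ and $N$, such that
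\[
Z_N[v]=\sum_{0\le j\le n/2}f_j\,D^jZ_N.
\]
For even $n$, $f_{n/2}$ is $1$ for the monomial $L(-2)^{n/2}\vac$ and $0$ for the others.
\end{corollary}
\pf We use induction on $n$, the case $v=\vac$ being trivial. Write $v=L(-s)v'$ and apply Proposition~\ref{prop:trace} to $\omt$ and $\widetilde{v'}$ with $k=s-1$. Since $o(\omt)=L(0)-c/24$, Lemma~\ref{lem:lift} gives
\begin{multline}\label{eq:Vir}
Z_N[v]=\delta_{s,2}\left(\theta+\wt(v')E_2\right)Z_N[v']\\
+(-1)^s\sum_{r\ge\max(s,4)}\binom{r-1}{s-2}E_r\,Z_N[L(r-s)v'].
\end{multline}
The Virasoro relations express $L(r-s)v'$ as a $\Q[c]$--combination of monomials of weight $n-r$. The result follows by induction and the Leibniz rule for the Serre derivative, since only the first term of \eqref{eq:Vir} can produce $D^{n/2}$. \tqed

\section{Modular Linear Differential Equations}\label{sec:MLDE}
Consider an MLDE of order $d\ge1$,
\begin{equation}\label{eq:monic}
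D^df+\sum_{j=0}^{d-1}b_{d-j}\,D^jf=0,
\end{equation}
where $b_j$ is a complex polynomial of weight $2j$ in $E_4$, $E_6$ and the $E_n^{1/2}$. Its holomorphic solutions on $\HH$ form a space of dimension $d$. For $\gamma\in\SL(2,\Z)$ we have $D^j(f\circ\gamma)=(D^jf)|_{2j}\gamma$. Hence we have

\begin{lemma}\label{lem:mod}
If $f$ solves \eqref{eq:monic} on $\HH$, then $f\circ\gamma$ solves the equation with coefficients $b_j|_{2j}\gamma$. In particular, the solution space is $\Gamma$--invariant.
\end{lemma}

Write the operator in \eqref{eq:monic} as $I(\theta)+\sum_{s>0}q^sI_s(\theta)$ with $s\in\half\Z$. The \emph{indicial polynomial} $I$ is monic of degree $d$, and $\deg I_s<d$. A formal series $f=q^x\sum_{n\in\half\Z_{\ge0}}a_nq^n$ is a solution if and only if, for all $n$,
\begin{equation}\label{eq:rec}
I(x+n)\,a_n=-\sum_{0<s\le n}I_s(x+n-s)\,a_{n-s}.
\end{equation}
In particular, $I(x)=0$ if $a_0\neq0$. The next lemma is classical.

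\begin{lemma}\label{lem:conv}
For any such formal solution, $\sum a_nq^n$ converges for $|q|<1$.
\end{lemma}
\pf Fix $0<r<1$. The coefficients of the operator converge absolutely for $|q|=r$, so $\sum_{0<s\le n}|I_s(x+n-s)|r^s=O(n^{d-1})$. For large $n$ this is less than $|I(x+n)|$, and then \eqref{eq:rec} gives $|a_n|r^n\le\max_{m<n}|a_m|r^m$. Thus $|a_n|r^n$ is bounded. \tqed

We now come to the rationality theorem of \cite{AM,Miy}, in the form that we need.

\begin{proposition}\label{prop:rat}
If $f=q^x\sum a_nq^n$ is a nonzero solution of \eqref{eq:monic} with all $a_n\in\Q$, then $x\in\Q$.
\end{proposition}
\pf Otherwise there is a field automorphism $\phi$ of $\C$ with $\alpha=\phi(x)-x\neq0$. The Eisenstein series have rational coefficients, so applying $\phi$ to \eqref{eq:rec} shows that $q^\alpha f$ solves a second equation of the form \eqref{eq:monic}. Both $f$ and $q^\alpha f$ are holomorphic on $\HH$ by Lemma~\ref{lem:conv}.

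The solutions of the two equations generate a field $K$ of meromorphic functions on $\HH$, of transcendence degree at most $2d$ over $\C$. By Lemma~\ref{lem:mod}, $K$ is $\Gamma$--invariant. It contains $q^\alpha$, and hence also the transforms of $q^\alpha$ by $\bigl(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\bigr)\in\Gamma$, namely
\[
e_n(\tau)=\exp\left(\frac{2\pi i\alpha\tau}{n\tau+1}\right),\qquad n=1,2,\ldots.
\]
So some $e_n$ satisfies a monic polynomial equation over $\C(e_1,\ldots,e_{n-1})$. By analytic continuation this equation holds near $\tau=-1/n$, where its coefficients are meromorphic. The roots of a monic polynomial are bounded by $1$ plus the largest modulus of a coefficient, so $e_n$ has at most a pole at $-1/n$. But it has an essential singularity there, a contradiction. \tqed

\section{Exceptional VOAs and VOSAs}
\subsection{Quadratic Casimirs}
Now let $V$ be simple and of strong CFT--type, i.e.\ $V_0=\C\vac$ and $L(1)V_1=0$. Then $V$ has a nondegenerate invariant bilinear form with $\langle\vac,\vac\rangle=1$, for which $L(n)$ is adjoint to $L(-n)$ \cite{Li}. Let $l$ be the least positive weight of a nonzero primary vector, and let $\Pi_l$ be the space of primaries of weight $l$. As in \cite{TV}, we suppose that either $V$ is a VOA or $l\in\half+\Z$. The two cases differ only in the following parameters.
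\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\kappa$ & $d$ & $k=2d-2l+1$\\
\hline
$l\in\Z$ & $0$ & $l+1$ & $3$\\
\hline
$l\in\half+\Z$ & $\half$ & $l+\half$ & $2$\\
\hline
\end{tabular}
\end{center}
Also as in \cite{TV}, we exclude Virasoro singular vectors up to weight $2d$. That is, we assume that the Gram matrix $G_n(c)$ of the monomials of weight $n$ is invertible for $n\le2d$. (Equivalently, $c\neq1-6(r-s)^2/(rs)$ for coprime $r,s\ge2$ with $(r-1)(s-1)\le2d$ \cite{Wa}.)

It follows that $V_n=(V_\omega)_n\oplus(V_\omega^\perp)_n$ for $n\le l$. The space $V_\omega^\perp$ contains $\Pi_l$ and is Virasoro invariant, so that its vectors of least weight are primary. Therefore
\begin{equation}\label{eq:low}
V_n=(V_\omega)_n\quad\mbox{for } n<l,\qquad (V_\omega^\perp)_l=\Pi_l.
\end{equation}
In particular, the form is nondegenerate on $\Pi_l$. For $u,v\in\Pi_l$, invariance shows that $u(2l-1)v$ is a fixed nonzero multiple of $\langle u,v\rangle\vac$. We may thus choose bases $\{u_i\}$ and $\{\overline u_i\}$ of $\Pi_l$ with $u_i(2l-1)\overline u_j=\delta_{ij}\vac$, and define
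\[
\lambda^{(n)}=\frac1{\dim\Pi_l}\sum_iu_i(2l-n-1)\overline u_i\in V_n.
\]
These are the Casimir vectors of \cite{TV}, rescaled so that $\lambda^{(0)}=\vac$. One calls $V$ \emph{Exceptional of lowest primary weight $l$} if, in addition to the above, $\lambda^{(2d)}\in V_\omega$.

\begin{lemma}[\cite{Mat,TV}]\label{lem:Cas}
Let $V$ be Exceptional. For even $n\le2d$, $\lambda^{(n)}$ is a combination of monomials whose coefficients are the values at $c$ of rational functions over $\Q$ depending only on $l$. In particular $\lambda^{(2)}=(2l/c)\,\omega$.
\end{lemma}
\pf For $m>0$, \eqref{eq:comm} gives
\[
L(m)\lambda^{(n)}=\left(n-m+l(m-1)\right)\lambda^{(n-m)}.
\]
Taking $m=2$ shows that $\lambda^{(n)}\in V_\omega$ for even $n\le 2d$. The same formula shows that the pairing of $\lambda^{(n)}$ with a given monomial is a rational number depending only on $l$. Now invert $G_n(c)$, whose entries lie in $\Q[c]$. For $n=2$ the pairing is $l$ and $G_2(c)=c/2$. \tqed

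\subsection{The Main Theorem}
\begin{theorem}[Tuite--Van]\label{thm:main}
Let $V$ be an Exceptional VOA or VOSA of lowest primary weight $l$ and central charge $c$. Let $N$ be an ordinary $V$--module of lowest weight $h$.
\begin{enumerate}
\item[(a)] $Z_N$ satisfies an MLDE
\begin{equation}\label{eq:MLDE}
\sum_{j=0}^dg_{d-j}(q,c)\,D^jZ=0.
\end{equation}
Here $g_j$ depends only on $l$ and is a polynomial of weight $2j$ over $\Q(c)$ in $E_4$, $E_6$ and, if $l\notin\Z$, the $E_n^{1/2}$. The leading coefficient $g_0(c)$ is the coefficient of $L(-2)^d\vac$ in $\lambda^{(2d)}$.
\item[(b)] Suppose that $g_0(c)\neq0$. Then
\begin{enumerate}
\item[(i)] $q^{c/24-h}Z_N$ converges for $|q|<1$.
\item[(ii)] For $\gamma\in\SL(2,\Z)$, $Z_N(\gamma\tau)$ solves the MLDE with coefficients $g_j|_{2j}\gamma$. For a VOA this is \eqref{eq:MLDE} itself.
\item[(iii)] $c$ and $h$ are rational.
\end{enumerate}
\item[(c)] Suppose also that $m<l$ for every indicial root $m-c/24$ with $m\in\Lambda$. Then
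\begin{enumerate}
\item[(i)] $Z_V$ is the only solution $q^{-c/24}\sum_{n\in\Lambda}a_nq^n$ of \eqref{eq:MLDE} which equals $Z_{V_\omega}+O(q^{l-c/24})$.
\item[(ii)] $\dim V_n$ is the value at $c$ of a rational function over $\Q$ depending only on $l$ and $n$.
\item[(iii)] $\Pi_l$ generates $V$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\pf Let $W$ be the subalgebra generated by $\Pi_l$. It contains every $\lambda^{(n)}$, and hence $\omega$ by Lemma~\ref{lem:Cas}, so Section~\ref{sec:traces} applies to $W$.

(a) We prove this for every ordinary $W$--module $N$. Apply Proposition~\ref{prop:trace} to $u_i$ and $\overline u_i$, with $\kappa$ and $k$ as in the table, and sum over $i$. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:Casrel}
Z_N[\lambda^{(2d)}]+(-1)^k\sum_{n=k}^{2d}\binom{n-1}{k-1}E_n^\kappa\,Z_N[\lambda^{(2d-n)}]=0.
\end{equation}
Only even $n$ contribute, and $E_2^0$ does not occur because $k=3$ when $\kappa=0$. By Lemma~\ref{lem:Cas} and Corollary~\ref{cor:Vir} this is an equation \eqref{eq:MLDE} with the stated properties.

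(b) After division by $g_0(c)$ the equation has the form \eqref{eq:monic}. Thus (i) and (ii) are Lemmas~\ref{lem:conv} and \ref{lem:mod}. Proposition~\ref{prop:rat}, applied to $Z_V$ and $Z_N$, shows that $-c/24$ and $h-c/24$ are rational.

(c) Take $x=-c/24$ in \eqref{eq:rec}. For $n\in\Lambda$ with $n\ge l$ we have $I(n-c/24)\neq0$, so $a_n$ is a combination of earlier coefficients with multipliers that are rational functions of $c$. For $n<l$, the coefficient $a_n$ of $Z_V$ is the number of monomials of weight $n$, by \eqref{eq:low}. This proves (i) and (ii).

Finally, if $W\neq V$ then $V/W$ is an ordinary $W$--module, whose lowest weight $m\in\Lambda$ is at least $l$ by \eqref{eq:low}. Its character satisfies \eqref{eq:MLDE}, so $m-c/24$ is an indicial root. This contradicts the hypothesis. \tqed

\begin{remark}
Up to a nonzero constant factor, \eqref{eq:MLDE} is the equation of \cite{TV}, so the hypotheses in (b) and (c) are exactly theirs. Indeed, \eqref{eq:Casrel} is the relation of their Propositions 3.6 and 7.2, and \eqref{eq:Vir} is their Corollary 3.5. The operator obtained from a vector of $V_\omega$ does not depend on the order of the reductions, since it computes the trace on every Virasoro Verma module and no nonzero operator annihilates $q^{h-c/24}\prod_{n\ge1}(1-q^n)^{-1}$ for all $h$.
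\end{remark}

\section{Examples of Lowest Primary Weight $l\le1$}
We illustrate the normalizations by recovering the first two equations of \cite{TV}.
\medskip

\noindent$\boldsymbol{[l=\half].}$
Here $\lambda^{(2)}=\omega/c$, and \eqref{eq:Casrel} becomes $DZ+cE_2^{1/2}Z=0$.
\medskip

\noindent$\boldsymbol{[l=1].}$
Here \eqref{eq:Casrel} reads $Z_N[\lambda^{(4)}]=3E_4Z_N$, where
\[
\lambda^{(4)}=\frac{12L(-2)^2\vac+3(c+2)L(-4)\vac}{c(5c+22)}.
\]
From \eqref{eq:Vir} we have $Z_N[L(-2)^2\vac]=(D^2+\frac c2E_4)Z_N$ and $Z_N[L(-4)\vac]=0$. Hence $D^2Z-\frac54c(c+4)E_4Z=0$.

\end{document}
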